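\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Wc}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\FAN}{\mathrm{FAN}}
\newcommand{\ep}{\hfill$\Box$\medskip}

\begin{document}

\title{Constant-time fan-out and absence of a light cone for quantum spin systems with critical power-law interactions}
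\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ qubits on a $d$-dimensional lattice, controlled by two-body interactions of strength at most $r^{-d}$ at distance $r$. This is the borderline between summable and non-summable interactions, and it is the decay of dipolar forces in three dimensions. The minimal time needed to send a qubit across such a system was known to lie between a constant and $O(\log N)$. We prove that it is of constant order. State transfer, GHZ encoding and, given evenly spread ancillas, the unbounded fan-out gate can be performed in a time independent of $N$, with an error smaller than any prescribed inverse power of $N$. The protocol is unitary. It follows that the known Lieb-Robinson lower bound is attained at this exponent, and that there is no light cone, not even a logarithmic one. The proof relies on a squeezing Hamiltonian with hierarchical couplings, which acts on order $\log N$ length scales at once. We show that it amplifies one collective excitation to macroscopic size, although polynomially many other modes are unstable as well.
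\end{abstract}

\section{Introduction}

This paper deals with a minimum-time control problem for quantum spins with long-range interactions. The setting is the following. Let $\Lambda=\{1,\dots,\ell\}^d$ and $N=\ell^d$, and place a qubit at every site of $\Lambda$. The state evolves according to
\begin{equation}\label{model}
i\,\partial_t\psi_t \ = \ \sum_{\{j,k\}\subset\Lambda}h_{jk}(t)\,\psi_t, \qquad\qquad \|h_{jk}(t)\| \ \le \ |j-k|^{-\alpha},
\end{equation}
where the two-qubit terms $h_{jk}$ are the controls. Single-qubit unitaries may be applied at any moment and take no time. We are given a control site $o$, a set $S$ of targets, and a set $\Ac$ of ancillas prepared in the state $\ket0$. The objective is to realize the fan-out gate
\begin{equation}\label{fan}
\FAN \ = \ \ket0\bra0_o\otimes I+\ket1\bra1_o\otimes\prod_{j\in S}X_j
\end{equation}
and to return the ancillas to their initial state. The value $T(\eps)$ of the problem is the least time in which this can be done with error $\eps$. We treat the critical exponent $\alpha=d$. We will show that, if the ancillas are evenly spread (Assumption {\bf (A)}) and $\eps\ge\exp(-N^{1/20})$, then
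\begin{equation}\label{mainintro}
T(\eps) \ \le \ C\Big(1+\frac{\log(1/\eps)}{\log N}\Big).
\end{equation}
Thus a polynomially small error is reached in a time which does not grow with $N$. The same is then true for the transfer of a qubit between any two sites, and for the encoding of a qubit in the Greenberger-Horne-Zeilinger (GHZ) subspace of the whole lattice.

The question of how fast information moves in a spin system goes back to Lieb and Robinson \cite{LR}, who found a finite velocity for short-range interactions. Power-law interactions occur in trapped ions, Rydberg atoms, polar molecules and defects in solids, and the model \eqref{model} is the usual framework for studying their speed limits; we refer to \cite{CLY} for a survey. The exponent $\alpha=d$ is the one at which the interaction energy of a site starts to diverge with $N$. It includes the $r^{-3}$ decay of dipolar forces in three dimensions.

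Earlier work approaches the minimal time from two sides. The first consists of commutator bounds. For $\alpha>d$, Hastings and Koma \cite{HK} proved that signaling over a distance $r$ takes a time at least of order $\log r$, and much stronger bounds hold for $\alpha>2d$, see \cite{CL,KS,TranLR}. For $\alpha\le d$, Guo, Tran, Childs, Gorshkov and Gong \cite{Guo} proved that signaling across the lattice takes a time $\Omega(N^{\alpha/d-1}\log N)$ if $\alpha<d$, and $\Omega(1)$ if $\alpha=d$. The second side consists of fast protocols. Eldredge et al.\ \cite{Eld} gave an exact protocol which takes time $O(\log N)$ at $\alpha=d$. It was turned into a fan-out gate in \cite{Fan}, and the range $\alpha>d$ was treated in \cite{TranGHZ}. For all-to-all interactions, Yin \cite{Yin1} proposed a squeezing protocol of duration $O(\log^2N/N)$, supported by numerics, and then proved that fan-out takes time $N^{-1+\delta}$ if multi-body terms are allowed \cite{Yin2}. Recently Shou, Mooney, Upadhyaya and Gorshkov \cite{SMUG} obtained GHZ encoding with fidelity $1-o(1)$ in the optimal time $O(\log N/N)$, with two-body terms. Rescaled to the weakest coupling in \eqref{model}, their result matches the bound of \cite{Guo} for every $\alpha<d$. At $\alpha=d$ this rescaling gives $O(\log N)$ once more. The gap between $\Omega(1)$ and $O(\log N)$ at the critical exponent is pointed out in \cite{Guo}, and to our knowledge it has not been narrowed since. Inequality \eqref{mainintro} closes it.

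Our main result is Theorem \ref{T:main}; see Corollary \ref{C:tasks} for state transfer and GHZ encoding, and Corollary \ref{C:cone} for the absence of a light cone. The reason behind it is simple. An instability needs order $\log N$ e-foldings to bring a quantum fluctuation to macroscopic size. At $\alpha=d$ every dyadic length scale contributes order one to its growth rate, so that the rate is of order $\log N$ if all scales act together. We therefore use the two-axis squeezing Hamiltonian of Kitagawa and Ueda \cite{KU}, with couplings that are hierarchical in the sense of Dyson \cite{Dyson}. The general scheme (squeeze, rotate conditionally on the control, unsqueeze, act on the targets, undo) is that of Yin \cite{Yin1,Yin2}, which builds on the echo of \cite{DBS}.

The price of using many scales is that the dynamics leaves the permutation-symmetric subspace, and many modes grow almost as fast as the uniform one. Such modes are a known obstacle to squeezing with decaying interactions, see \cite{Koy,Bah}. We do not try to describe the state or to prove that it is squeezed. Theorem \ref{T:amp}, which is the technical core of the paper, only bounds one matrix element from below, and second moments suffice for this. A Fourier argument converts the bound into a constant bias that depends on the control qubit. Scale invariance is then used a second time: the control couples with strength of order one to each of order $\log N$ disjoint cubes around it. This provides $\log N$ independent trials in constant time, and hence the polynomially small error.

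The plan is as follows. In Section \ref{S:form} we state the control problem and recall the lower bound. In Section \ref{S:amp} we introduce the hierarchical amplifier and prove Theorem \ref{T:amp}. In Section \ref{S:resp} we compute its response to two kinds of small rotations. In Section \ref{S:fan} we construct the protocol and prove the main result. Appendix \ref{App:LR} contains the proof of the lower bound, and Appendix \ref{App:QSP} the construction of a composite pulse.

\section{Formulation of the minimum-time problem}\label{S:form}

\subsection{Notations}

We write $X_j,Y_j,Z_j$ for the Pauli matrices at site $j$, with $Z\ket0=\ket0$, and $|j-k|$ for the Euclidean distance. A cube of side $a$ is a product of $d$ intervals of $a$ consecutive integers. Given a set of $n$ qubits, we put
\[
x=\frac1n\sum_jX_j,\qquad y=\frac1{\sqrt n}\sum_jY_j,\qquad e_j=\frac{1-Z_j}2,\qquad \Nc=\sum_je_j .
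\]
We denote by $\ket{\mathbf 0}$ the state in which all these qubits equal $\ket0$, and we put $\ket W=n^{-1/2}\sum_jX_j\ket{\mathbf 0}$. Observe that $\|x\|=1$ and $y\ket{\mathbf 0}=i\ket W$.

The letters $c$ and $C$ denote positive constants, which may change from line to line and depend only on $d$ and on the integer $b$ of Assumption {\bf (A)} below. The same holds for the threshold implied by the words ``for $\ell$ large''.

We use Hoeffding's inequality \cite{Hoef} in the following form. If $\xi_i$ are independent with values in $[-1,1]$, and $w_i\ge0$ satisfy $\sum_iw_i=1$, then for $\delta>0$
\begin{equation}\label{hoef}
\mathbb P\Big(\sum_iw_i(\xi_i-\mathbb E\xi_i)\le-\delta\Big) \ \le \ \exp\Big(-\frac{\delta^2}{2\max_iw_i}\Big).
\end{equation}

\subsection{Control of spins with critical interactions}

From now on $\alpha=d$. Piecewise constant controls will be enough.

\begin{Definition}
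A protocol of duration $T$ is a finite product of single-qubit unitaries and of pulses $e^{-it_iH_i}$, with $t_i\ge0$ and $\sum_it_i=T$, where each $H_i$ is a sum of Hermitian two-qubit terms $h_{jk}$, one for each pair, with $\|h_{jk}\|\le|j-k|^{-d}$.
\end{Definition}

\begin{Remark}\label{R:basic}
{\rm
If $G=\sum_{\{j,k\}}g_{jk}$ and $\|g_{jk}\|\le T|j-k|^{-d}$, then $e^{-iG}$ is a protocol of duration $T$. In particular, a bound $\|g_{jk}\|\le C/N$ gives a duration $O(1)$. The inverse of a protocol is a protocol of the same duration. Protocols acting on disjoint sets of qubits can be run simultaneously.
\ep}
\end{Remark}

Let $\{o\}$, $S$ and $\Ac$ be disjoint subsets of $\Lambda$. A protocol $\Uc$ realizes the gate \eqref{fan} with error $\eps$ if
\[
\big\|(\Uc-\FAN)\big(\xi\otimes\ket{\mathbf 0}_\Ac\big)\big\| \ \le \ \eps
\]
for every unit vector $\xi$ of the qubits outside $\Ac$. Such errors add up under composition. We define $T(\eps)$ as the infimum of the durations of these protocols. We make one assumption, in which $b$ is a fixed positive integer.

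\medskip
\noindent{\bf (A)} \quad Every cube of side $b$ contained in $\Lambda$ meets $\Ac$.

\begin{Remark}\label{R:split}
{\rm
Under {\bf (A)} there are disjoint sets $\Ac_1,\Ac_2\subset\Ac$ such that every cube $D\subset\Lambda$ of side at least $4b$ contains at least $(8b)^{-d}|D|$ sites of each. Indeed, consider a grid of cubes of side $2b$. Each of them which lies in $\Lambda$ contains two ancillas, and we give one to $\Ac_1$ and one to $\Ac_2$. Every cube of side $4b$ contains a cube of the grid, and a cube of side $a\ge4b$ contains $\lfloor a/4b\rfloor^d$ disjoint cubes of side $4b$.
\ep}
\end{Remark}

The next result is essentially the lower bound of \cite{Guo}. We include a proof for completeness.

\begin{Proposition}\label{P:lower}
Let $\Uc$ be a protocol of duration $T$, and let $j$ be a site at distance $r\ge3$ from $o$. Suppose that the expectation of $Z_j$ is at least $1/2$ in the state $\Uc\ket{\mathbf 0}_\Lambda$, and at most $-1/2$ in the state $\Uc X_o\ket{\mathbf 0}_\Lambda$. Then
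\[
T \ \ge \ c\,\frac{\log((1+r)/4)}{\log N}.
\]
In particular, for $\ell$ large, $T(1/4)\ge c$ whenever some target is at distance at least $\ell/4$ from $o$.
\end{Proposition}
\textbf{Proof.} See Appendix \ref{App:LR}. \ep

\section{The hierarchical amplifier}\label{S:amp}

\begin{Definition}
A register of depth $L\ge1$ is a set of $n$ qubits with partitions $\Pc_0,\dots,\Pc_{L-1}$, each refining the previous one, such that $\Pc_s$ consists of $2^{ds}$ blocks of equal size. We put $M=2^{dL}$. The register is admissible if $n\ge\max(600^6,M^9)$.
\end{Definition}

Let $E_s$ be the orthogonal projection of $\mathbb R^n$ onto the vectors which are constant on the blocks of $\Pc_s$. The coupling matrix and the Hamiltonian of the register are
\begin{equation}\label{H}
P \ = \ \frac1L\sum_{s=0}^{L-1}E_s, \qquad\qquad H \ = \ \frac12\sum_{j\ne k}P_{jk}X_jY_k,
\end{equation}
where the last sum runs over ordered pairs. The following properties are immediate.
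\begin{itemize}
\item[(P1)] $P$ is symmetric, its entries are nonnegative, and its rows sum to one. Rows indexed by the same block of $\Pc_{L-1}$ are equal.
\item[(P2)] The nonzero eigenvalues of $P$ are $1-s/L$, for $0\le s<L$, with multiplicity at most $2^{ds}$. The corresponding unit eigenvectors $u$ are constant on the blocks of $\Pc_{L-1}$, so that $\|u\|_\infty\le\sqrt{M/n}$.
\item[(P3)] All diagonal entries of $P$ have the same value $p$, and $np=\mathrm{tr}\,P\le|\Pc_{L-1}|\le M/2$.
\end{itemize}

At time zero the matrix element $\bra Wx\ket{\mathbf 0}$ equals $n^{-1/2}$. We now show that the evolution raises it to order one.

\begin{Theorem}\label{T:amp}
Let $\gamma=1/1200$. For an admissible register, put $t_*=\log(\sqrt n/600)$, $U=e^{-it_*H}$ and $\hat x=U^\dagger xU$. Then
\[
\bra{\mathbf 0}\hat x\ket{\mathbf 0} \ = \ 0, \qquad\qquad \mathrm{Re}\,\bra W\hat x\ket{\mathbf 0} \ \ge \ \gamma .
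\]
\end{Theorem}
\textbf{Proof.}
Let $\psi=(\ket{\mathbf 0}+\ket W)/\sqrt2$ and $\psi_t=e^{-itH}\psi$, and write $\av O_t=\av{\psi_t,O\psi_t}$. The parity $(-1)^\Nc$ commutes with $H$ and anticommutes with $x$. Hence $\bra{\mathbf 0}\hat x\ket{\mathbf 0}=\bra W\hat x\ket W=0$, and it remains to prove that $\av x_{t_*}\ge\gamma$. The argument has four steps.
\begin{itemize}
\item[I)] We find a quadratic observable $Q$ whose expectation grows at most at the rate of the linearized dynamics.
\item[II)] We prove a rough bound on the second moment of $\Nc$.
\item[III)] We use it to show that the linearization is accurate up to time $\log M$. By then $Q$ is dominated by the fastest modes, and step I propagates the resulting bound to all later times.
\item[IV)] We estimate the nonlinear term in the equation for $\av x_t$.
\end{itemize}

\noindent\textbf{Step I.} \emph{Equations of motion.} Put
\[
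f_j=\sum_{k\ne j}P_{jk}X_k,\qquad Q=\sum_{j,k}P_{jk}X_jX_k,\qquad Q'=\sum_{j,k}P_{jk}Y_jY_k .
\]
Both $Q$ and $Q'$ are nonnegative, because $P$ is positive semidefinite. Moreover $f_j$ commutes with every operator at site $j$. The Pauli relations give
\begin{equation}\label{eqX}
i[H,X_j] \ = \ Z_jf_j \ = \ f_j-2e_jf_j, \qquad\qquad i[H,\Nc] \ = \ \tfrac12(Q-Q') \ \le \ \tfrac12Q .
\end{equation}
Applying the first identity to both factors in $Q=np+\sum_{j\ne k}P_{jk}X_jX_k$, we find
\[
i[H,Q] \ = \ 2\sum_jZ_jf_j^2 \ \le \ 2\sum_jf_j^2 .
\]
The $X_j$ commute, and $\sum_jf_j^2$ is the quadratic form of $(P-pI)^2$ in these variables. Since $(\lambda-p)^2\le\lambda+p^2$ for $\lambda\in[0,1]$, and $np^2\le M^2/n\le1$, we obtain
\begin{equation}\label{eqQ}
\sum_jf_j^2 \ \le \ Q+1, \qquad\qquad \frac{d}{dt}\av{Q+1}_t \ \le \ 2\av{Q+1}_t .
\end{equation}

\noindent\textbf{Step II.} \emph{Second moment of the number of excitations.} We claim that
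\begin{equation}\label{rough}
\|(\Nc+M)\psi_t\| \ \le \ (M+1)e^{2t}, \qquad t\ge0 .
\end{equation}
Estimates of this type are standard for bosonic mean-field dynamics, see \cite{RS}. Let $a_j=\ket0\bra1_j=(X_j+iY_j)/2$, and let $a(u)=\sum_ju_ja_j$ for $u\in\mathbb R^n$. Fix a real orthonormal basis of eigenvectors $u$ of $P$, with eigenvalues $\lambda_u$. As $a_j^2=0$,
\[
\Gamma \ := \ \sum_{j\ne k}P_{jk}a_ja_k \ = \ \sum_u\lambda_u\,a(u)^2, \qquad\qquad -iH \ = \ \tfrac12(\Gamma^\dagger-\Gamma).
\]
We have $\sum_u\lambda_ua(u)^\dagger a(u)\le\sum_ua(u)^\dagger a(u)=\Nc$. Also $[a(u),a(u)^\dagger]=\sum_ju_j^2Z_j\le1$, so that $\sum_u\lambda_ua(u)a(u)^\dagger\le\Nc+M$ by (P3). The Cauchy-Schwarz inequality then yields, for all vectors $\chi,\chi'$,
\[
|\av{\chi,\Gamma\chi'}| \ \le \ \|(\Nc+M)^{1/2}\chi\|\,\|\Nc^{1/2}\chi'\| .
\]
Let $\psi_t^{(k)}$ be the component of $\psi_t$ with $\Nc=k$, and put $z_k=(k+M)\|\psi_t^{(k)}\|$. The operator $\Gamma$ lowers $\Nc$ by two, and $M\ge2$. Therefore
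\[
\frac d{dt}\sum_kz_k^2 \ = \ \sum_k4(k+M+1)\,\mathrm{Re}\av{\psi_t^{(k)},\Gamma\psi_t^{(k+2)}} \ \le \ 4\sum_kz_kz_{k+2} \ \le \ 4\sum_kz_k^2 .
\]
Gronwall's lemma gives \eqref{rough}.

\medskip
\noindent\textbf{Step III.} \emph{Bound on $Q$.} Let $u$ be a unit eigenvector of $P$ with eigenvalue $\lambda>0$, and put $X(u)=\sum_ju_jX_j$. By \eqref{eqX},
\begin{equation}\label{mode}
i[H,X(u)] \ = \ (\lambda-p)X(u)-2\Rc(u), \qquad\qquad \Rc(u) \ := \ \sum_ju_jf_je_j .
\end{equation}
If $j$ lies in the block $B\in\Pc_{L-1}$, then $f_j=\bar f_B-pX_j$, where $\bar f_B=\sum_kP_{jk}X_k$ depends only on $B$ and has norm at most one, by (P1). Writing $u_B$ for the value of $u$ on $B$, we get
\[
\Rc(u) \ = \ \sum_{B\in\Pc_{L-1}}u_B\,\bar f_B\sum_{j\in B}e_j \ - \ p\sum_ju_jX_je_j .
\]
By (P3), $\|\Rc(u)\chi\|\le M\|u\|_\infty\|(\Nc+M)\chi\|$ for every $\chi$. Together with (P2) and \eqref{rough}, this gives
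\[
\|\Rc(u)\psi_s\| \ \le \ 2M^{5/2}n^{-1/2}e^{2s}.
\]
Next, $\av{X_jX_k}_0=1/n$ for $j\ne k$, so that $\|X(u)\psi\|^2\le1+(\sum_ju_j)^2/n\le2$. We solve \eqref{mode} in the Heisenberg picture by Duhamel's formula and apply the result to $\psi$. For $t\le t_1:=\log M$, since $M^9\le n$,
\begin{align*}
\|X(u)\psi_t\| \ &\le \ \sqrt2\,e^{\lambda t}+2\int_0^te^{t-s}\|\Rc(u)\psi_s\|\,ds \\
&\le \ \sqrt2\,e^{\lambda t}+4M^{9/2}n^{-1/2} \ \le \ 6e^{\lambda t}.
\end{align*}
As $Q=\sum_u\lambda_uX(u)^2$, property (P2) implies
\begin{equation}\label{early}
\av Q_t \ \le \ 36\,e^{2t}\sum_{s=0}^{L-1}2^{ds}e^{-2st/L}, \qquad 0\le t\le t_1 .
\end{equation}
The sum is always at most $M$. At $t=t_1$ we have $e^{-2st_1/L}=2^{-2ds}$, and the sum is at most $2$. Thus $\av{Q+1}_{t_1}\le73\,e^{2t_1}$, and \eqref{eqQ} extends this to $\av{Q+1}_t\le73\,e^{2t}$ for all $t\ge t_1$. For $t\le t_1$ we use $\av Q_t\le36Me^{2t}\le36M^3$. Finally $\av\Nc_t\le\frac12+\frac12\int_0^t\av Q_s\,ds$ by \eqref{eqX}. Altogether,
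\begin{equation}\label{moments}
\max\big(\av{Q+1}_t,\,\av\Nc_t\big) \ \le \ 73\,(e^{2t}+M^3), \qquad t\ge0 .
\end{equation}

\noindent\textbf{Step IV.} \emph{Growth of the magnetization.} Let $m(t)=\av x_t$, so that $m(0)=n^{-1/2}$. By \eqref{eqX} and (P1),
\[
m'(t) \ = \ (1-p)\,m(t)-\frac2n\sum_j\av{e_j\psi_t,f_j\psi_t}.
\]
The $e_j$ are projections. By the Cauchy-Schwarz inequality and \eqref{eqQ}, the last sum is bounded in modulus by $\av\Nc_t^{1/2}\av{Q+1}_t^{1/2}$. Using \eqref{moments} and $|p\,m(t)|\le M/n$, we obtain $m'\ge m-150\,(e^{2t}+M^3)/n$. Hence
\[
e^{-t}m(t) \ \ge \ \frac1{\sqrt n}-\frac{150\,(e^t+M^3)}n .
\]
Admissibility gives $M^3\le n^{1/3}\le\sqrt n/600=e^{t_*}$. At $t=t_*$ the right-hand side is therefore at least $1/(2\sqrt n)$, and $m(t_*)\ge1/1200$.
\ep

\begin{Remark}
{\rm
Inequality \eqref{eqQ} alone gives $\av Q_t\lesssim(\mathrm{tr}\,P)\,e^{2t}$. In our application $\mathrm{tr}\,P$ is a power of $n$, and this bound would stop the amplification at a polynomially small amplitude. Steps II and III serve only to remove that factor.
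\ep}
\end{Remark}

We call $U$ the \emph{amplifier} of the register. The next lemma places registers in the lattice. It is here that the amplification becomes fast.

\begin{Lemma}\label{L:place}
Assume {\bf (A)}, and let $\Ac'$ be one of the sets of Remark \ref{R:split}. Let $D\subset\Lambda$ be a cube of side $2^s$, with $s\ge C$, and let $1\le q\le|D|^{1/2}$ be an integer. Then $\Ac'\cap D$ contains $q$ disjoint admissible registers, each with $n\ge c|D|/q$ qubits, whose amplifiers are protocols of duration at most $Cq$.
\end{Lemma}
\textbf{Proof.}
Take $L=\lfloor s/20\rfloor\ge s/40$, so that $M\le|D|^{1/20}$. For $0\le r<L$, divide $D$ into $2^{dr}$ dyadic cells of side $2^{s-r}$. Each cell of the last generation contains at least $c|D|2^{-d(L-1)}$ sites of $\Ac'$, and this number exceeds $q$ when $s$ is large. We distribute these sites among $q$ registers, giving to each register the same, largest possible, number of sites in every cell. The partition $\Pc_r$ is the one induced by the cells of generation $r$. Each register has $n\ge c|D|/q\ge c|D|^{1/2}$ qubits. Since $M^9\le|D|^{9/20}$, it is admissible for $s$ large.

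If two distinct sites $j,k$ lie in the same cell of generation $r$, then $|j-k|\le\sqrt d\,2^{s-r}$, that is, $2^{dr}\le d^{d/2}|D|\,|j-k|^{-d}$. The corresponding entry of $E_r$ is $2^{dr}/n$. Summing the geometric series, we get
\[
P_{jk} \ \le \ \frac{2d^{d/2}|D|}{Ln\,|j-k|^d} \ \le \ \frac{Cq}{L\,|j-k|^d}.
\]
The term of $H$ acting on the pair $\{j,k\}$ has norm at most $P_{jk}$. Since $t_*\le\frac12\log|D|\le CL$, the conclusion follows from Remark \ref{R:basic}.
\ep

\section{Response of the amplifier: echo and tilt}\label{S:resp}

In this section we fix an admissible register, with $U$ and $\hat x$ as in Theorem \ref{T:amp}. We describe two ways of writing a sign into the expectation of $x$. The first rotates every qubit by an angle of order $1/n$ only, which a single control qubit can do in constant time. Put
\[
\varphi \ = \ \gamma^2/4, \qquad\qquad \kappa \ = \ \gamma^4/8 .
\]

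\begin{Lemma}\label{L:echo}
There exists $\theta\in\mathbb R$ such that, for $\sigma=\pm1$, the state
\[
\Psi_\sigma \ = \ U\,e^{i\theta\Nc}\,U^\dagger\,e^{-i\sigma\varphi x}\,U\ket{\mathbf 0}
\]
satisfies $\sigma\av{\Psi_\sigma,x\Psi_\sigma}\ge\kappa$.
\end{Lemma}
\textbf{Proof.}
Let $\chi=\hat x\ket{\mathbf 0}$, let $\chi_k$ be its component with $\Nc=k$, and put
\[
g(\theta) \ = \ \mathrm{Im}\av{\chi,e^{i\theta\Nc}\chi} \ = \ \sum_k\|\chi_k\|^2\sin k\theta .
\]
By Theorem \ref{T:amp}, $\|\chi_1\|\ge|\bra W\hat x\ket{\mathbf 0}|\ge\gamma$. Hence $\int_0^{2\pi}g(\theta)\sin\theta\,d\theta\ge\pi\gamma^2$. Since $\int_0^{2\pi}|\sin\theta|\,d\theta=4$ and $g$ is odd, we can choose $\theta$ with $g(\theta)\ge\gamma^2/2$.

Put $\hat x_\theta=e^{-i\theta\Nc}\hat xe^{i\theta\Nc}$. As $\Psi_\sigma=Ue^{i\theta\Nc}e^{-i\sigma\varphi\hat x}\ket{\mathbf 0}$, we have
\[
\av{\Psi_\sigma,x\Psi_\sigma} \ = \ \bra{\mathbf 0}e^{i\sigma\varphi\hat x}\,\hat x_\theta\,e^{-i\sigma\varphi\hat x}\ket{\mathbf 0}.
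\]
We expand this in $\varphi$. The term of order zero is $\bra{\mathbf 0}\hat x\ket{\mathbf 0}=0$. The term of order one is $i\sigma\varphi\bra{\mathbf 0}[\hat x,\hat x_\theta]\ket{\mathbf 0}=2\sigma\varphi g(\theta)$, because $\bra{\mathbf 0}\hat x_\theta\hat x\ket{\mathbf 0}=\av{\chi,e^{i\theta\Nc}\chi}$. The remainder is at most $2\varphi^2$, because $\|\hat x\|=\|\hat x_\theta\|=1$. Therefore $\sigma\av{\Psi_\sigma,x\Psi_\sigma}\ge\varphi\gamma^2-2\varphi^2=\kappa$.
\ep

The second way uses an angle of order $n^{-1/2}$ and needs no echo.

\begin{Lemma}\label{L:tilt}
For $|v|\le\gamma/3$, the state $\Phi_v=Ue^{-ivy}\ket{\mathbf 0}$ satisfies $\mathrm{sgn}(v)\av{\Phi_v,x\Phi_v}\ge\gamma|v|$.
\end{Lemma}
\textbf{Proof.}
Let $\mu(v)=\bra{\mathbf 0}e^{ivy}\hat xe^{-ivy}\ket{\mathbf 0}$. By Theorem \ref{T:amp} and the identity $y\ket{\mathbf 0}=i\ket W$, we have $\mu(0)=0$ and $\mu'(0)=2\,\mathrm{Re}\bra W\hat x\ket{\mathbf 0}\ge2\gamma$. The moments of $y$ are unchanged by $e^{-ivy}$, and $\bra{\mathbf 0}y^4\ket{\mathbf 0}=3-2/n$. Hence, for all $v$,
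\[
|\mu''(v)| \ \le \ 2\,\|y^2\ket{\mathbf 0}\|+2\,\|y\ket{\mathbf 0}\|^2 \ \le \ 6 .
\]
It follows that $|\mu(v)-\mu'(0)v|\le3v^2\le\gamma|v|$.
\ep

\section{Fan-out in constant time}\label{S:fan}

We first copy the value of $Z_o$ into a macroscopic field which is felt by every target. We then let this field act on the targets, and finally erase it. Throughout the section {\bf (A)} holds, $\ell$ is large, and
\[
\exp(-N^{1/20}) \ \le \ \eps \ \le \ \frac12, \qquad\qquad \vartheta \ := \ 1+\frac{\log(1/\eps)}{\log N}.
\]

\subsection{Broadcasting the control bit}

Let $J$ be the set of integers $s$ with $\ell^{4/5}\le2^s\le\ell^{9/10}$. Then $|J|\ge c\log N$. For $j\in\Lambda$, let $\omega_i=1$ if $j_i\le\ell/2$ and $\omega_i=-1$ otherwise, and put
\[
D_s(j) \ = \ \big\{k\in\mathbb Z^d\colon 2^s\le\omega_i(k_i-j_i)<2^{s+1}\text{ for }i=1,\dots,d\big\}, \qquad s\in J .
\]
For fixed $j$ these are disjoint cubes contained in $\Lambda$. The cube $D_s(j)$ has side $2^s$, and
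\begin{equation}\label{near}
|D_s(j)|^{-1} \ \le \ C\,|j-k|^{-d}, \qquad k\in D_s(j).
\end{equation}
We use two families of registers, both provided by Lemma \ref{L:place}. The operators and the size of a register carry its name as an index.

\medskip
\noindent\emph{Senders.} Let $q=\lceil16\,\kappa^{-2}|J|^{-1}\log(8/\eps)\rceil$. Then $q\le C\vartheta\le CN^{1/20}$, while $|D_s(o)|\ge N^{4/5}$. We may therefore place $q$ registers in $\Ac_1\cap D_s(o)$ for each $s\in J$. These $R=q|J|$ registers are denoted by $\rho$, and we put
\[
\bar x \ = \ \frac1R\sum_\rho x_\rho .
\]

\noindent\emph{Relays.} Let $a=\lfloor\frac7{10}\log_2\ell\rfloor$, and fix a grid of cubes of side $2^a$. In every cube of the grid which lies in $\Lambda$ we place one register $\tau$, made of sites of $\Ac_2$. It has $n_\tau\ge c\,2^{ad}\ge cN^{7/10}$ qubits. Let $\Tc_s(j)$ be the set of relays whose cube is contained in $D_s(j)$. Then
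\begin{equation}\label{count}
|\Tc_s(j)| \ \ge \ (2^{s-a}-1)^d \ \ge \ c\,2^{(s-a)d} \ \ge \ cN^{1/10}, \qquad s\in J .
\end{equation}
The field felt by the target $j\in S$ is
\begin{equation}\label{field}
F_j \ = \ \frac1{|J|}\sum_{s\in J}\frac1{|\Tc_s(j)|}\sum_{\tau\in\Tc_s(j)}x_\tau .
\end{equation}
The $F_j$ commute and have norm one.

With $\theta_\rho$ given by Lemma \ref{L:echo}, define $\Wc=\Wc_2\Wc_1$, where
\begin{align*}
\Wc_1 \ &= \ \prod_\rho U_\rho\,e^{i\theta_\rho\Nc_\rho}\,U_\rho^\dagger\,e^{-i\varphi Z_ox_\rho}\,U_\rho, \\
\Wc_2 \ &= \ \Big(\prod_\tau U_\tau\Big)\exp\Big(-\frac{i\gamma}3\,\bar x\sum_\tau y_\tau\Big).
\end{align*}
The unitary $\Wc$ acts on $\{o\}\cup\Ac$ and commutes with $Z_o$. Hence there are unit vectors $\Omega_{\pm1}$ such that $\Wc(\xi\otimes\ket{\mathbf 0}_\Ac)=\xi\otimes\Omega_\sigma$ whenever $Z_o\xi=\sigma\xi$. Put $\kappa_1=\gamma^2\kappa/12$, and let $\Pi_\sigma$ be the joint spectral projection of the $F_j$ onto the set $\{\sigma F_j\ge\kappa_1\text{ for all }j\in S\}$.

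\begin{Proposition}\label{P:broadcast}
The unitary $\Wc$ is a protocol of duration at most $C\vartheta$, and
\[
\|(1-\Pi_\sigma)\Omega_\sigma\| \ \le \ \eps/4, \qquad \sigma=\pm1 .
\]
\end{Proposition}
\textbf{Proof.}
\emph{Duration.} The amplifiers of the senders run in parallel and take time at most $Cq$. Those of the relays take time at most $C$. The rotations $e^{i\theta_\rho\Nc_\rho}$ are products of single-qubit unitaries. The conditional rotations form the single pulse $\exp(-i\varphi Z_o\sum_\rho x_\rho)$. If $k$ belongs to a sender $\rho$ in $D_s(o)$, its term on the pair $\{o,k\}$ has norm
\[
\frac\varphi{n_\rho} \ \le \ \frac{Cq}{|D_s(o)|} \ \le \ \frac{Cq}{|o-k|^d},
\]
by \eqref{near}. This pulse thus takes time at most $Cq$. In the exponent of $\Wc_2$, a pair formed by a qubit of $\rho$ and a qubit of $\tau$ carries a term of norm at most
\[
\frac1{R\,n_\rho\sqrt{n_\tau}} \ \le \ CN^{-4/5-7/20} \ \le \ \frac CN,
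\]
since $Rn_\rho\ge qn_\rho\ge cN^{4/5}$. By Remark \ref{R:basic} the total duration is at most $Cq\le C\vartheta$.

\medskip
\noindent\emph{Error.} The quantity $\|(1-\Pi_\sigma)\Omega_\sigma\|^2$ is the probability that $\sigma F_j<\kappa_1$ for some $j\in S$, when all the $X_k$ of all registers are measured in the state $\Omega_\sigma$. We use the same symbols for observables and outcomes.

After $\Wc_1$, the senders are in the tensor product of the states $\Psi_\sigma$ of Lemma \ref{L:echo}. The unitary $\Wc_2$ commutes with the $X_k$ of the senders. Consequently the $\sigma x_\rho$ are independent, with values in $[-1,1]$ and means at least $\kappa$. By \eqref{hoef} and the choice of $q$,
\[
\mathbb P(\sigma\bar x<\kappa/2) \ \le \ e^{-R\kappa^2/8} \ \le \ \eps^2/64 .
\]
Now condition on outcomes of the senders for which $\sigma\bar x\ge\kappa/2$. The relays are then in the tensor product of the states $\Phi_v$ of Lemma \ref{L:tilt}, with $v=\gamma\bar x/3$. The $\sigma x_\tau$ are therefore conditionally independent, with means at least $\gamma^2\kappa/6=2\kappa_1$. By \eqref{count}, $F_j$ is a convex combination of the $x_\tau$ with weights at most $CN^{-1/10}$. Inequality \eqref{hoef} and a union bound over $j$ bound the conditional probability of failure by $N\exp(-cN^{1/10})$. For $\ell$ large this is at most $\eps^2/64$, because $\eps\ge\exp(-N^{1/20})$. The total probability is thus less than $\eps^2/16$.
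\ep

\subsection{Constant-time fan-out and its consequences}

The fields $F_j$ have the right sign, but their values fluctuate. We remove the dependence on the value by a composite pulse, obtained with the methods of quantum signal processing \cite{LYC,Haah}.

\begin{Lemma}\label{L:qsp}
For every $\delta\in(0,1/2]$ there exist $K\le C\log(1/\delta)$ and $2\times2$ unitaries $V_0,\dots,V_K$ such that
\[
G(v) \ := \ V_0\,e^{i\pi vZ/4}\,V_1\cdots e^{i\pi vZ/4}\,V_K
\]
satisfies $\|G(v)-I\|\le\delta$ for $v\in[\kappa_1,1]$, and $\|G(v)-iZ\|\le\delta$ for $v\in[-1,-\kappa_1]$.
\end{Lemma}
\textbf{Proof.} See Appendix \ref{App:QSP}. \ep

We are ready for the main theorem.

\begin{Theorem}\label{T:main}
Let $\alpha=d\ge1$ and assume {\bf (A)}. There exist $C$ and $\ell_0$, depending only on $d$ and $b$, such that
\[
T(\eps) \ \le \ C\Big(1+\frac{\log(1/\eps)}{\log N}\Big)
\]
for all $\ell\ge\ell_0$, all $\eps\in[\exp(-N^{1/20}),1/2]$, and every choice of the control $o$ and of the set of targets $S$.
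\end{Theorem}
\textbf{Proof.}
Let $j\in S$, and let $k$ be a qubit of a relay in $\Tc_s(j)$. The cubes $D_s(j)$ are disjoint, so $X_k$ appears exactly once in \eqref{field}. By \eqref{count} and \eqref{near}, its coefficient is at most
\[
\frac C{|J|\,2^{(s-a)d}\,2^{ad}} \ \le \ \frac C{|j-k|^d\,\log N}.
\]
Hence the pulse $\exp\big(\frac{i\pi}4\sum_{j\in S}Z_jF_j\big)$ has duration at most $C/\log N$.

Apply Lemma \ref{L:qsp} with $\delta=\eps/(2N)$. Let $\Gc$ be the protocol which alternates $K$ such pulses with the gates $V_0,\dots,V_K$, applied on every target in the order prescribed by the lemma. Its duration is at most $C\log(2N/\eps)/\log N\le C\vartheta$. On a joint eigenspace where $F_j=v_j$ for all $j\in S$, it acts on the targets as $\bigotimes_{j\in S}G(v_j)$. Put $G^{(1)}=I$ and $G^{(-1)}=\prod_{j\in S}iZ_j$. Telescoping the tensor product, we get
\[
\|(\Gc-G^{(\sigma)})\Pi_\sigma\| \ \le \ N\delta \ = \ \eps/2 .
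\]

Let $\xi$ be a unit vector of the qubits outside $\Ac$, with $Z_o\xi=\sigma\xi$. The operator $G^{(\sigma)}$ commutes with $\Wc$. By Proposition \ref{P:broadcast},
\begin{align*}
\big\|(\Wc^\dagger\Gc\Wc-G^{(\sigma)})(\xi\otimes\ket{\mathbf 0}_\Ac)\big\| \ &= \ \big\|(\Gc-G^{(\sigma)})(\xi\otimes\Omega_\sigma)\big\| \\
&\le \ \frac\eps2+2\,\|(1-\Pi_\sigma)\Omega_\sigma\| \ \le \ \eps .
\end{align*}
All operators involved commute with $Z_o$, so the errors coming from $\sigma=1$ and $\sigma=-1$ are orthogonal. Thus $\Wc^\dagger\Gc\Wc$ realizes the gate
\[
\ket0\bra0_o\otimes I+\ket1\bra1_o\otimes\prod_{j\in S}iZ_j
\]
with error $\eps$ on every input, in time at most $C\vartheta$. A phase gate at $o$ removes the factor $i^{|S|}$. Conjugation by Hadamard gates on $S$ then gives \eqref{fan}.
\ep

In the two corollaries below, all qubits other than the inputs start in $\ket0$, and no further ancilla is needed.

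\begin{Corollary}\label{C:tasks}
Let $\nu\ge1$. For $\ell$ large enough, depending on $d$ and $\nu$, each of the following operations can be performed with error $N^{-\nu}$ by a protocol of duration at most $C\nu$:
\begin{itemize}
\item[\rm(i)] the exchange of the states of any two sites $o$ and $j$, and in particular state transfer;
\item[\rm(ii)] the GHZ encoding $(z_0\ket0+z_1\ket1)_o\otimes\ket{0\cdots0}\mapsto z_0\ket{0\cdots0}+z_1\ket{1\cdots1}$ on all of $\Lambda$.
\end{itemize}
Conversely, operation {\rm(ii)}, and state transfer over a distance at least $\ell/4$, require a duration at least $c$, even if an error $1/4$ is tolerated.
\end{Corollary}
\textbf{Proof.}
For (i), the set $\Ac=\Lambda\setminus\{o,j\}$ satisfies {\bf (A)} with $b=3$. A fan-out with one target is a controlled-NOT gate, and an exchange is a product of three of them.

For (ii), let $\Ac$ consist of the sites other than $o$ with even coordinate sum, and let $S=\Lambda\setminus(\Ac\cup\{o\})$. Then {\bf (A)} holds with $b=4$, and Theorem \ref{T:main} performs the encoding on $\{o\}\cup S$. Put $\bar Z=|S|^{-1}\sum_{j\in S}Z_j$ and apply
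\[
\exp\Big(-\frac{i\pi}4\,(1-\bar Z)\sum_{k\in\Ac}X_k\Big).
\]
The two-qubit terms commute with the single-qubit ones and have norm at most $C/N$, so this takes time $O(1)$. It acts as the identity if $\bar Z=1$, and as $\prod_{k\in\Ac}(-iX_k)$ if $\bar Z=-1$. A phase gate at $o$ completes the encoding.

The lower bounds follow from Proposition \ref{P:lower}, since an error $\eps$ changes the expectation of $Z_j$ by at most $2\eps$.
\ep

\begin{Corollary}\label{C:cone}
There exists $T_0$, depending only on $d$, with the following property. For any two sites $o,j\in\mathbb Z^d$ at a sufficiently large distance $r$, there is a protocol $\Uc$ of duration at most $T_0$, supported in a finite cube, such that
\[
\big\|[\,\Uc^\dagger Z_j\,\Uc,\,X_o\,]\big\| \ \ge \ 2-4/r .
\]
\end{Corollary}
\textbf{Proof.}
Take a cube of side $\lceil r\rceil+1$ containing both sites, and apply Corollary \ref{C:tasks}(i) with $\nu=1$. The norm of the commutator is at least the difference between the expectations of $Z_j$ in the states $\Uc\ket{\mathbf 0}$ and $\Uc X_o\ket{\mathbf 0}$. This difference is at least $2-4/N$.
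\ep

\begin{Remark}
{\rm
\emph{Scope of the result.} By \cite{HK}, the time to cross the lattice diverges with $N$ for every $\alpha>d$. By \cite{SMUG}, it tends to zero for every $\alpha<d$. Corollary \ref{C:tasks} shows that at $\alpha=d$ it stays between two positive constants. Conjugating by Hadamard gates, Theorem \ref{T:main} also gives the parity of an extensive set of qubits in constant time.

Three limitations should be stated. The protocol is approximate, and for $\eps=0$ we do not improve on the $O(\log N)$ bound of \cite{Eld}. As in the works quoted above, the couplings are programmable subject to \eqref{model}; we make no claim about a fixed dipolar Hamiltonian with single-qubit control only. Finally, the constants have not been optimized, and those produced by the proof are very large.
\ep}
\end{Remark}

\appendix

\section{Proof of Proposition \ref{P:lower}}\label{App:LR}

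We follow the method of \cite{HK,Guo}. Let $\Uc_t$ be the part of the protocol performed up to time $t$, and put $O(t)=\Uc_tX_o\Uc_t^\dagger$. For $k\in\Lambda$, let $\Delta_k(t)$ be the supremum of $\|[B,O(t)]\|$ over the operators $B$ at site $k$ with $\|B\|\le1$. Single-qubit unitaries do not change $\Delta_k$. Initially $\Delta_o\le2$, and $\Delta_k=0$ for $k\ne o$.

During a pulse, write the Hamiltonian as $H_k+H'$, where $H_k=\sum_lh_{kl}$ collects the terms acting on $k$. Then
\[
\frac d{dt}[B,O] \ = \ -i[H',[B,O]]-i[B,[H_k,O]],
\]
and the first term preserves the norm. Expanding $h_{kl}$ in products of Pauli matrices gives $\|[h_{kl},O]\|\le12\|h_{kl}\|(\Delta_k+\Delta_l)$. Therefore
\[
\Delta_k(t) \ \le \ \Delta_k(0)+24\int_0^t\sum_{l\ne k}\frac{\Delta_k(s)+\Delta_l(s)}{|k-l|^d}\,ds .
\]
Let $w_k=(1+|k-o|)^{-1/2}$. We claim that $\sum_{l\ne k}|k-l|^{-d}w_l\le Cw_k\log N$. Indeed, the sites with $|l-o|\ge|k-o|/2$ satisfy $w_l\le\sqrt2\,w_k$, and $\sum_{l\ne k}|k-l|^{-d}\le C\log N$. The other sites are at distance at least $|k-o|/2$ from $k$, and their weights add up to at most $C|k-o|^{d-1/2}$. Gronwall's lemma, applied to $\max_k\Delta_k/w_k$, now gives
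\[
\Delta_j(T) \ \le \ 2\,(1+r)^{-1/2}\,e^{CT\log N}.
\]
On the other hand, $O=O(T)$ is a Hermitian unitary which maps $\zeta=\Uc\ket{\mathbf 0}$ to $\Uc X_o\ket{\mathbf 0}$. By hypothesis,
\[
1 \ \le \ \av{\zeta,(Z_j-OZ_jO)\zeta} \ \le \ \|[Z_j,O]\| \ \le \ \Delta_j(T).
\]
The two inequalities give the bound on $T$. A fan-out with error $1/4$ satisfies the hypothesis at every target, which proves the last assertion.
\ep

\section{Proof of Lemma \ref{L:qsp}}\label{App:QSP}

Let $h=\lceil2\kappa_1^{-2}\log(2/\delta^2)\rceil$. Let $\beta(v)$ be the probability that a binomial variable with $h$ trials and success probability $(1-\sin(\pi v/2))/2$ exceeds $h/2$. Since $\sin(\pi v/2)\ge v$ on $[0,1]$, inequality \eqref{hoef} gives
\begin{equation}\label{beta}
\beta \ \le \ \delta^2/2 \quad\text{on }[\kappa_1,1], \qquad\qquad 1-\beta \ \le \ \delta^2/2 \quad\text{on }[-1,-\kappa_1].
\end{equation}
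Put $w=e^{i\pi v/4}$. The function $f=1-\beta+i\beta$ is a Laurent polynomial in $w^2$ of degree at most $h$, and $|f|\le1$ on the unit circle. By the Fej\'er-Riesz theorem, a nonnegative trigonometric polynomial of degree at most $2h$ is the squared modulus of a polynomial of degree at most $2h$. Applying it to $1-|f|^2$ and multiplying by $w^{-2h}$, we find a Laurent polynomial $g$ in $w^2$, of degree at most $h$, with $|f|^2+|g|^2=1$ on the circle. Thus
\[
G \ = \ \begin{pmatrix}f&-\bar g\\ g&\bar f\end{pmatrix}
\]
takes values in $SU(2)$. It satisfies $\|G-I\|^2=2-2\,\mathrm{Re}f=2\beta$ and $\|G-iZ\|^2=2-2\,\mathrm{Im}f=2(1-\beta)$. The required estimates follow from \eqref{beta}.

It remains to factorize $G$, which we do as in \cite{Haah}. With $K=2h$, we have $G=\sum_kG_kw^k$, where $k$ runs over $-K,-K+2,\dots,K$. We argue by induction on $K$ for all $SU(2)$-valued Laurent polynomials of this form. The case $K=0$ is trivial. For $K\ge1$, the coefficient of $w^{2K}$ in $GG^\dagger=I$ gives $G_KG_{-K}^\dagger=0$. By the form of the matrices of $SU(2)$, the coefficients $G_K$ and $G_{-K}$ are both zero or both nonzero. In either case there is an orthogonal projection $\Pi$ of rank one with $G_K(I-\Pi)=0$ and $G_{-K}\Pi=0$. Then
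\[
G' \ = \ G\,\big(w^{-1}\Pi+w(I-\Pi)\big)
\]
is of the same form, with $K-1$ in place of $K$. Moreover $G=G'\,Ve^{i\pi vZ/4}V^\dagger$, where $V$ is any unitary mapping $\ket0$ into the range of $\Pi$. This completes the induction.
\ep

\end{document}
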